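\documentclass[11pt]{amsart}
\usepackage{amssymb, amsmath, amsthm}

\newcommand{\R}{{\mathbb R}}
\newcommand{\Rb}{\overline{\mathbb R}}
\newcommand{\K}{{\mathcal K}}
\newcommand{\HO}{{\mathcal H}}
\newcommand{\delc}[1]{\Delta_{\mathrm{conf}}^{#1}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}

\begin{document}

\title[Bott-Taubes integrals and the Taylor tower]{A short proof that
Bott-Taubes integrals factor through the Taylor tower}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of Voli\'c's theorem that the
Bott-Taubes classes of the space of long knots in $\R^m$, $m\geq 3$, extend
to the stages of the Goodwillie-Weiss tower. An explicit formula chooses the
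punctured knot on which a configuration is evaluated, and the only
compactified configuration spaces needed are those of a straight line. The
same formula shows that the classes are nonzero, with no limiting argument.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{S:Intro}

In this paper we reprove a theorem of Voli\'c \cite{Vo} which relates two
ways of studying the space $\K_m$ of long knots in $\R^m$, $m\geq 3$.

The first is the integration of Bott and Taubes \cite{BT}. A trivalent
diagram with $2n$ vertices prescribes a form on a space of $2n$ points in
$\R^m$, some of which lie on a knot. Integrating out the points leaves a form
on the space of knots, and suitable sums of these forms are closed and nonzero
in cohomology. This is due to Thurston \cite{Th} and Altschuler and Freidel
\cite{AF} for $m=3$, and to Cattaneo, Cotta-Ramusino, and Longoni \cite{CCL}
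for $m>3$. The second is embedding calculus \cite{We, GW}, which approximates
$\K_m$ by spaces $\HO_r$ of coherent families of punctured knots. We recall
these in \S\ref{S:Tower}. The following is made precise in
Theorem~\ref{T:Main}.

\begin{thm}[Voli\'c]\label{T:Intro}
The Bott-Taubes form of a nonzero primitive weight system of degree $n>1$
extends to a closed form on $\HO_{2n}$ whose cohomology class is nonzero.
\end{thm}

Voli\'c's idea, which we keep, is to let a configuration on the line select a
punctured knot that is defined at its points. He obtains the selection by an
induction in which local extensions are patched together over a simplex. From
its graph he builds bundles of compactified configuration spaces over the
tower, on which the coordinate arguments of \cite[\S4]{Vo3} are to be
repeated. Nontriviality then comes from the theorems on knots quoted above.
Koytcheff \cite{Koy} carries this proof over to links and outlines a variant
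in Sinha's model of aligned maps \cite{Si2}.

We simplify each of the three steps.
\begin{itemize}
\item The induction is replaced by one formula, \eqref{E:Gap}. It is a sum
over the \emph{gaps} between the points. A gap of length zero contributes
nothing, so compatibility with collisions is automatic.
\item In \S\ref{S:Integrals} we integrate over knots that may vary with the
set of points at which they are evaluated. Locally, such a knot is a straight
line moved by a diffeomorphism of $\R^m$. So no compactified bundles over the
tower have to be built, and no charts on them are needed.
\item These variable knots have more deformations than ordinary ones. In
\S\ref{S:Extension} we use \eqref{E:Gap} to deform the standard test cycle
until its integral is exactly a product of linking numbers.
\end{itemize}
We do not assume that the forms are closed or nontrivial on $\K_m$. Both facts
come out of the proof. Beyond elementary differential topology, we quote only
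the description of the compactification in \S\ref{S:Stokes} and two standard
facts about diagrams.

\subsection{Sources}
The treatment of the individual faces in \S\ref{S:Integrals} is classical
\cite{BT, Th, CCL, Le}, and the reflection in Lemma~\ref{L:Hidden} is
Kontsevich's \cite{Kon}. We include these arguments in full. Variable knots
are close in spirit to aligned maps \cite{Si2, Koy}. The test cycle, and the
observation that configurations which miss a crossing cancel, come from
\cite{Th, CCL}. What I believe to be new is formula \eqref{E:Gap}, the
reduction of the tower integrals to a straight line, and the deformation of
the test cycle.

\section{The Taylor tower for $\K_m$}\label{S:Tower}

Let $\iota(t)=te_1\in\R^m$ and $I=[0,1]$. The space $\K_m$ consists of the
smooth embeddings $\R\to\R^m$ that equal $\iota$ outside $I$. Fix disjoint
closed intervals $A_0,\ldots,A_r$ in the interior of $I$. For a nonempty
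$S\subseteq\{0,\ldots,r\}$, let $E_S$ be the space of smooth embeddings of
$\R-\bigcup_{i\in S}A_i$ in $\R^m$ that equal $\iota$ outside $I$. Let
$\Delta^S$ be the face of the simplex $\Delta^r$ on which the barycentric
coordinates $w_i$, $i\notin S$, vanish.

\begin{definition}
The \emph{$r$th stage} $\HO_r$ of the Taylor tower is the homotopy limit of
the $E_S$. A point $h$ of it is a collection of smooth maps
$h_S\colon\Delta^S\to E_S$ such that $h_{S'}(w)$ is the restriction of
$h_S(w)$ whenever $S\subseteq S'$ and $w\in\Delta^S$. Constant collections
give the map $\K_m\to\HO_r$.
\end{definition}

For $w\in\Delta^r$ we write $h_w=h_S(w)$, where $S=\{i: w_i>0\}$. Thus $h_w$
is defined on $A_i$ whenever $w_i=0$.

As in \cite{Vo}, we regard $\K_m$ and $\HO_r$ as differentiable spaces. A form
on either of them assigns a form on $P$, naturally in $P$, to each smooth
family parametrized by a manifold $P$, possibly with corners. A closed form
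gives a real cohomology class by integration over smooth cycles.

\section{Bott-Taubes integrals for variable knots}\label{S:Integrals}

\subsection{Diagrams and weight systems}

Our \emph{graphs} have $k$ linearly ordered \emph{interval} vertices, said to
have dimension $1$, and $s$ \emph{free} vertices, said to have dimension $m$.
Put $d(G)=k+ms$. A \emph{diagram of degree $n$} is a graph with $2n$ vertices
and no loops or multiple edges, in which interval vertices are univalent, free
vertices are trivalent, and every component contains an interval vertex. It is
a \emph{chord diagram} if $s=0$. The chord diagram with one edge is called
$D_1$.

A \emph{decoration} of a graph is a list of its vertices, a list of its edges,
and a direction on each edge. We attach the sign $(-1)^{\delta\delta'}$ to
swapping neighbors of dimensions $\delta,\delta'$ in the vertex list,
$(-1)^{m-1}$ to swapping two edges, and $(-1)^m$ to reversing an edge. Let
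$TD_n$ be the set of diagrams on the vertex set $\{1,\ldots,2n\}$, each given
one decoration.

Call a set $V$ of at least two vertices \emph{collapsible} if its interval
vertices are consecutive. Then $D/V$ is obtained by deleting the edges inside
$V$ and merging $V$ into one vertex, which is an interval vertex if $V$
contains one.

Suppose a decorated graph $G$ meets the conditions on a diagram, except that
one vertex $a$ is a bivalent interval vertex or a four-valent free vertex. It
has three \emph{expansions}, which are diagrams $D$ with a new vertex $b$ and
$D/\{a,b\}=G$. If $a$ is an interval vertex, then either $b$ is a free vertex
joined to $a$ which takes over both edges, or $b$ is an interval vertex just
after $a$ which takes over one of the two. If $a$ is free, then $b$ is a free
vertex joined to $a$, and the four edges are split into two pairs, one for
each. We decorate $D$ by listing $b$ first, and by listing the new edge, if
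any, first and directing it from $a$ to $b$.

\begin{definition}
A \emph{weight system} of degree $n$ is a real function $W$ on isomorphism
classes of decorated diagrams of degree $n$ which changes with the decoration
by the signs above, vanishes if an edge joins two consecutive interval
vertices, and satisfies
\begin{equation}\label{E:STU}
\sum_{D\text{ an expansion of }G}(-1)^{d(D)}\,W(D)=0
\qquad\text{for every such }G.
\end{equation}
It is \emph{primitive} if it vanishes on connected sums, that is, on diagrams
with a proper collapsible set of vertices that no edge leaves.
\end{definition}

The two cases of \eqref{E:STU} are the $STU$ and $IHX$ relations, with the
signs given by boundary orientations as in \cite{CCL, KMV}. Other conventions
change the signs of $W(D)$ and of the integral of $D$ together. Two standard
facts \cite[Theorem~6 and \S3]{BN} reconcile our definition with the one in
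\cite{Vo}. First, $IHX$ follows from $STU$. Second, for $m=3$ a connected sum
does not depend, modulo the relations, on where one summand is inserted in the
other, so being primitive is the same as vanishing on products. We use
primitivity only for $m=3$.

\subsection{The integrals}\label{S:Stokes}

Let $\Rb=[-\infty,\infty]$, with coordinate $1/t$ at the ends, and let
$\delc{k}\subset\Rb^k$ be the compact simplex $x_1\leq\cdots\leq x_k$. For
$x\in\delc{k}$ we always write $X$ for the \emph{set} $\{x_1,\ldots,x_k\}$.

\begin{definition}\label{D:Variable}
A \emph{variable knot of order $r$} over a manifold $P$ assigns to each
$p\in P$ and each set $X\subset\Rb$ of at most $r$ points a smooth map
$f_{p,X}$ from an open subset of $\R$ to $\R^m$, equal to $\iota$ outside $I$,
such that
\begin{itemize}
\item[(a)] $f_{p,X}$ is defined and is an embedding near $X\cap\R$;
\item[(b)] for $k\leq r$, the map $(p,x,t)\mapsto f_{p,X}(t)$ is defined and
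smooth near each point of $P\times\delc{k}\times\R$ at which $t\in X$.
\end{itemize}
\end{definition}

A family of knots is a variable knot that does not depend on $X$.

For a decorated graph $G$ with $k\leq r$, let
$F_G(f)\subset P\times\R^k\times(\R^m)^s$ be the open set of those $(p,x,y)$
for which $x_1<\cdots<x_k$ and the points
$$
f_{p,X}(x_1),\ \ldots,\ f_{p,X}(x_k),\ y_1,\ \ldots,\ y_s
$$
are distinct. Write $z_a$ for the point belonging to the vertex $a$. The
vertex list orients the fibers of $F_G(f)\to P$. Let $\omega$ be the rotation
invariant unit volume form on $S^{m-1}$, and let $\omega(z)$ be its pullback
by $z/|z|$. Set
$$
\alpha_G=\bigwedge_{\text{edges }a\to b}\omega(z_b-z_a),
\qquad
I(G,f)=\int_{F_G(f)\to P}\alpha_G,
$$
where fiber variables are written first when integrating. For a diagram $D$ of
degree $n$, the form $I(D,f)$ has degree $(m-1)(k+3s)/2-(k+ms)=(m-3)n$, and
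$W(D)I(D,f)$ does not depend on the decoration. For a family of knots $K$ this
is the usual Bott-Taubes integral $I(D,K)$.

Let $F_G$ be the fiber of $F_G(f)$ in the case of the straight line $f=\iota$.
Let $F[G]$ be its closure in the Fulton-MacPherson compactification of the
configurations in $S^m=\R^m\cup\infty$ with an extra point kept at $\infty$.
For a collapsible $V$ and $\theta\in S^{m-1}$, let $\Sigma_V(\theta)$ be the
space of injections $V\to\R^m$ that put the interval vertices in order on a
line with direction $\theta$, modulo translations and positive dilations.
Write $k_V$ and $s_V$ for the numbers of interval and free vertices in $V$. We
use the following standard facts \cite{AS, Si1}, \cite[Appendix]{BT}.
\begin{enumerate}
\item $F[G]$ is a compact manifold with corners with interior $F_G$. The map
$x$ to $\delc{k}$ and the directions between vertices extend smoothly to it.
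\item Its open faces of codimension one are of two kinds. There is a
\emph{collision face} $F_{G/V}\times\Sigma_V(e_1)$ for each collapsible $V$.
On a \emph{face at infinity}, a nonempty set $V$ of vertices has escaped. Its
positions modulo dilation form a manifold of dimension $k_V+ms_V-1$, and they
determine the direction of every edge that meets $V$.
\item Let $\Phi$ be a smooth family of diffeomorphisms of $\R^m$ supported in
a fixed compact set. The direction from $\Phi(z_a)$ to $\Phi(z_b)$ extends
smoothly to $F[G]$, jointly in the parameters. If $a$ and $b$ have collided,
it is found by applying the derivative of $\Phi$ to the point of
$\Sigma_V(e_1)$. If $a$ or $b$ has escaped, it is not affected by $\Phi$.
\end{enumerate}

The spaces $\Sigma_V(\theta)$ form a bundle over $S^{m-1}$ on which
$GL^+(m)$ acts. The stabilizer of a direction is connected, so the fibers can
be oriented invariantly. Integrating the product of the forms of the edges
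inside $V$ along the fibers gives a rotation invariant form $\mu_V$ on
$S^{m-1}$. (It converges by (1) and (2). If $k_V=0$, it is a constant.) The
form $\mu_V$ does not involve $f$.

The next lemma lets us apply these facts to any variable knot.

\begin{lemma}\label{L:Straighten}
Near each $(p_0,x_0)\in P\times\delc{k}$ there is a smooth family of
diffeomorphisms $\Phi_{p,x}$ of $\R^m$, supported in a fixed compact set, such
that $\Phi_{p,x}\circ\iota=f_{p,X}$ near $X\cap\R$.
\end{lemma}

\begin{proof}
Let $N$ be a union of small disjoint closed intervals centered at the points
of $X_0\cap\R$. Any two embeddings of $N$ in $\R^m$ are isotopic, since one
can shrink the arcs and move them into place. By isotopy extension there is a
compactly supported diffeomorphism $\Phi_0$ with
$\Phi_0\circ\iota=f_{p_0,X_0}$ on $N$. Choose a bump function $\beta$ on
$\R^m$, supported in the interior of $N\times\R^{m-1}$ and equal to $1$ near
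$\iota(X_0\cap\R)$. With $z^1$ the first coordinate of $z$, put
$$
\Phi_{p,x}(z)=\Phi_0(z)+\beta(z)\big(f_{p,X}(z^1)-f_{p_0,X_0}(z^1)\big).
$$
For $(p,x)$ near $(p_0,x_0)$ this is $C^1$-close to $\Phi_0$, and hence is a
diffeomorphism. The required equation is clear at points of $X$ near
$X_0\cap\R$. At points of $X$ near $\pm\infty$ both sides equal $\iota$.
\end{proof}

\begin{prop}\label{P:Stokes}
The integrals $I(G,f)$ converge absolutely and are smooth forms on $P$. For a
diagram $D$,
\begin{equation}\label{E:Stokes}
dI(D,f)=\sum_{V\ \mathrm{collapsible}}\pm\int_{F_{D/V}(f)\to P}
\tau^*\mu_V\wedge\alpha_{D/V},
\end{equation}
with signs independent of $f$. Here $\tau$ is the unit tangent vector of
$f_{p,X}$ at the merged vertex, and is omitted if that vertex is free. If $D$
is an expansion of $G$, the term of $V=\{a,b\}$ is $(-1)^{d(D)}I(G,f)$.
\end{prop}

\begin{proof}
After shrinking $P$, cover $\delc{k}$ by finitely many open sets $O_\nu$ with
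families $\Phi^\nu$ as in Lemma~\ref{L:Straighten}, and take a subordinate
partition of unity $\chi_\nu$. Over $O_\nu$, applying $\Phi^\nu_{p,x}$ to the
free points gives an orientation preserving diffeomorphism $\Psi_\nu$ from
$P\times F_G$ to $F_G(f)$. By (1) and (3), the form
$\chi_\nu\Psi_\nu^*\alpha_G$ is smooth on $P\times F[G]$. This proves the
first claim.

Now apply Stokes' Theorem to each $\chi_\nu\Psi_\nu^*\alpha_D$. Since
$\alpha_D$ is closed, the interior terms are the integrals of
$d\chi_\nu\wedge\alpha_D$ along $F_D(f)\to P$, and these add up to zero. So
$dI(D,f)$ is $(-1)^{d(D)}$ times the sum of the integrals over the faces,
oriented with the inward normal first.

On a face at infinity, at least $(k_V+3s_V)/2$ edges meet $V$. The product of
their forms has degree at least $(m-1)(k_V+3s_V)/2\geq k_V+ms_V$, because
$m\geq 3$. By (2) and (3) it is pulled back from a manifold of smaller
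dimension, so it vanishes.

On a collision face, some entries of $x$ may be repeated, but the set $X$ is
that of the underlying point of $F_{D/V}$. \emph{Since $f_{p,X}$ depends only
on this set}, $\Phi^\nu$ takes that point to a point of $F_{D/V}(f)$, and its
derivative takes $\Sigma_V(e_1)$ to $\Sigma_V(\tau)$. These maps preserve
orientations, and by (3) they match up the directions of all edges.
Integrating first over $\Sigma_V(\tau)$ and summing over $\nu$ gives
\eqref{E:Stokes}.

Finally, let $D$ be an expansion of $G$, so that $b$ is listed first. If $b$
is an interval vertex, then $x_b-x_a$ is an inward coordinate and the face is
$F_G$ with its own orientation. If $b$ is free, polar coordinates on $z_b-z_a$
orient the face as $S^{m-1}\times F_G$, and the integrand is
$\omega\wedge\alpha_G$. In both cases the face integral is $I(G,f)$.
\end{proof}

\subsection{Closed forms}

\begin{lemma}\label{L:Hidden}
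If $|V|\geq 3$ and some edge leaves $V$, then $\mu_V=0$.
\end{lemma}

\begin{proof}
Let $a\in V$ be an end of that edge. We move $z_a$, keeping $\theta$ and the
other points fixed. There are at least two other points, so no translation or
dilation undoes the motion.

If $a$ is an interval vertex, it has no edge inside $V$, and we slide it along
the line. If $a$ is free with at most one edge inside $V$, we slide it along
that edge, or in any direction if there is none. No edge changes direction. So
the integrand has a vertical null vector at every point, and $\mu_V=0$.

Otherwise $a$ is free and has exactly two neighbors $b,c$ in $V$. The
reflection $z_a\mapsto z_b+z_c-z_a$ is an involution of $\Sigma_V(\theta)$,
defined off a set of measure zero. It multiplies the orientation by $(-1)^m$.
It exchanges $\omega(z_a-z_b)$ and $\omega(z_c-z_a)$, and so multiplies the
integrand by $(-1)^{m-1}$. Hence $\mu_V=-\mu_V$.
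\end{proof}

If no edge leaves $V$, then $k_V>0$, the number $|V|$ is even, and
\begin{equation}\label{E:Degree}
\deg\mu_V=(m-1)\frac{k_V+3s_V}{2}-(k_V+ms_V-2)=(m-3)\frac{|V|}{2}+2.
\end{equation}
Suppose $m=3$ and $V$ consists of all vertices of $D$. Then $\mu_V$ is an
invariant $2$-form on $S^2$, hence a multiple of $\omega$. So the term of $V$
in \eqref{E:Stokes} is $c_D\int_\R\tau^*\omega$, where the number $c_D$
depends only on $D$. For $D_1$ this is the only term, and $c_{D_1}=\pm1$. We
set $M_D=c_D/c_{D_1}$, which is the usual anomaly coefficient. For $m>3$ we
set $M_D=0$.

\begin{thm}\label{T:Closed}
Let $W$ be a primitive weight system of degree $n>1$, and let $f$ be a
variable knot of order $2n$ over $P$. Then
$$
T(W,f)=\frac{1}{(2n)!}\sum_{D\in TD_n}W(D)\big(I(D,f)-M_DI(D_1,f)\big)
$$
is a closed form on $P$.
\end{thm}

\begin{proof}
We go through the terms of \eqref{E:Stokes}.

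Suppose no edge leaves $V$. If $|V|=2$, an edge joins consecutive interval
vertices and $W(D)=0$. If $|V|\geq4$ and $m>3$, then \eqref{E:Degree} exceeds
$m-1$ and $\mu_V=0$. If $m=3$ and $V$ is proper, then $W(D)=0$ by primitivity.
If $m=3$ and $V$ is everything, the term cancels against $M_D\,dI(D_1,f)$.

Suppose some edge leaves $V$. By Lemma~\ref{L:Hidden} we may assume $|V|=2$.
If $V$ contains a free vertex but no edge, then $\mu_V$ is the integral of a
$0$-form over $S^{m-1}$ and vanishes. If $D/V$ has a double edge, then
$\alpha_{D/V}=0$. In all remaining cases $D$ is an expansion of $G=D/V$. Fix
the pair of labels $V$ and the labeled graph $G$. The corresponding
$D\in TD_n$ are the three expansions of $G$, each with the two ways of
assigning the labels in $V$. By Proposition~\ref{P:Stokes} their terms add up
to $2\sum(-1)^{d(D)}W(D)\,I(G,f)$, summed over the three expansions. This is
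zero by \eqref{E:STU}.
\end{proof}

\section{Extension to the stages of the Taylor tower}\label{S:Extension}

It remains to produce two variable knots, one from the tower and one from a
test cycle. Both come from the following function.

\begin{lemma}\label{L:Gap}
Let $A$ be a closed interval or a point, contained in a bounded open interval
$J$. There is a function $g$ from finite subsets of $\Rb$ to $[0,1]$, smooth
on each $\delc{k}$, such that
\begin{itemize}
\item[(i)] $g(X)=0$ whenever $X$ meets a certain fixed neighborhood of $A$;
\item[(ii)] $g(X)$ depends only on $X\cap J$, and equals $1$ if $X\cap J$ is
empty.
\end{itemize}
\end{lemma}

\begin{proof}
Let $J=(a,b)$, and let $[a',b']\subset J$ contain $A$ in its interior. Choose
smooth functions $L,R\colon\Rb\to[0,1]$ with $L=1$ on $[-\infty,a]$, $L=0$ on
$[a',\infty]$, $R=0$ on $[-\infty,b']$, and $R=1$ on $[b,\infty]$. With
$x_0=-\infty$ and $x_{k+1}=\infty$, put
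\begin{equation}\label{E:Gap}
g(x_1,\ldots,x_k)=\sum_{j=0}^{k}L(x_j)\,R(x_{j+1}).
\end{equation}
This is smooth, and the $j$th term vanishes unless
$[a',b']\subset(x_j,x_{j+1})$. So $g=0$ if $X$ meets $[a',b']$. Otherwise
$g=L(x^-)R(x^+)$, where $x^-$ and $x^+$ are the points of
$X\cup\{\pm\infty\}$ nearest to $[a',b']$ on the left and right. Thus $g$
depends only on the set $X$ and satisfies (i) and (ii).
\end{proof}

Enlarge the punctures $A_0,\ldots,A_r$ to disjoint bounded open intervals
$J_i$, and let $g_i$ be the resulting functions. A set $X$ of at most $r$
points misses some $J_i$, so $\sum g_i(X)\geq1$. We may therefore define
$$
\gamma(X)=\frac{(g_0(X),\ldots,g_r(X))}{g_0(X)+\cdots+g_r(X)}\in\Delta^r.
$$
For a smooth family $h\colon P\to\HO_r$, set
$$
f_{p,X}=h(p)_{\gamma(X)}.
$$
This is a variable knot of order $r$. Indeed, given $x_0\in\delc{k}$, let $S$
index the punctures that $X_0$ misses. By (i), $\gamma(X)\in\Delta^S$ for all
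$x$ near $x_0$. Hence $f_{p,X}(t)=h(p)_S(\gamma(X))(t)$ for such $x$ and for
$t$ near $X_0$, which gives (a) and (b) of Definition~\ref{D:Variable}. The
integrals $I(D,f)$ are natural in $P$, so they define forms $I(D,h)$ on
$\HO_r$.

\begin{thm}\label{T:Main}
Let $m\geq3$ and $n>1$, and let $W$ be a nonzero primitive weight system of
degree $n$. Then
$$
T(W)=\frac{1}{(2n)!}\sum_{D\in TD_n}W(D)\big(I(D,h)-M_DI(D_1,h)\big)
$$
is a closed form on $\HO_{2n}$, and its class in $H^{(m-3)n}(\HO_{2n};\R)$ is
nonzero. The number $M_D$ depends only on $D$ and is zero for $m>3$. The
pullback of $T(W)$ to $\K_m$ is the Bott-Taubes form of $W$.
\end{thm}

\begin{proof}
The form is closed by Theorem~\ref{T:Closed}. If $h$ comes from a knot $K$,
then each $h_w$ is a restriction of $K$, so $I(D,h)=I(D,K)$ for every $D$. To
finish, we find a cycle in $\K_m$ on which $T(W)$ is nonzero.

\smallskip\noindent\emph{The cycle.}
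Choose a diagram $C$ with $W(C)\neq0$ and as few free vertices as possible. If
it had a free vertex, some edge would join a free vertex to an interval
vertex, and \eqref{E:STU} would contradict minimality. So $C$ is a chord
diagram.

Take an immersion $K\colon\R\to\R^m$, equal to $\iota$ outside $I$, whose only
self-intersections are $n$ double points $K(c_i)=K(c_i')$ arranged like the
chords of $C$. We may assume that $K$ is affine on small disjoint closed
intervals $B_i,B_i'\subset I$ centered at $c_i,c_i'$, and that the two
branches at each double point span a plane. Let $Q_i$ be the unit
$(m-2)$-disc in the orthogonal complement of that plane. Choose bump functions
$\beta_i$ supported in $B_i$ with $\beta_i(c_i)>0$, and put
$$
K_u=K+\sum_i\beta_iu_i,\qquad u\in Q_1\times\cdots\times Q_n.
$$
If the $\beta_i$ are small, then $K_u$ is an immersion whose only double
points are the pairs $(c_i,c_i')$ with $u_i=0$. Thus
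$Z=\partial Q_1\times\cdots\times\partial Q_n$ is an $(m-3)n$-cycle of knots.
We show that $\int_ZT(W)=\pm W(C)$.

\smallskip\noindent\emph{The deformation.}
Apply Lemma~\ref{L:Gap} to the points $c_i$ and $c_i'$ in the interiors of
$B_i$ and $B_i'$. Call the resulting functions $q_i$ and $q_i'$, and let
$\lambda_i=(1-q_i)(1-q_i')$. Then $\lambda_i(X)$ depends only on
$X\cap(B_i\cup B_i')$. It is $1$ if $X$ has points near both $c_i$ and $c_i'$,
and $0$ if $X$ misses the interior of $B_i$ or that of $B_i'$. For
$(\sigma,u)\in[0,1]\times Z$, set
$$
f_{(\sigma,u),X}=K_{u'},\qquad
u_i'=\big(1-\sigma+\sigma\lambda_i(X)\big)u_i .
$$
If $X$ contains both $c_i$ and $c_i'$, then $u_i'=u_i\neq0$. So $K_{u'}$ is an
embedding near $X$, and $f$ is a variable knot of order $2n$. At $\sigma=0$ it
is the cycle $Z$. By Theorem~\ref{T:Closed} and Stokes' Theorem, we may
compute $\int_ZT(W)$ at $\sigma=1$.

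There, if $X$ misses $B_i$ or $B_i'$, the integrand does not depend on $u_i$,
and its integral over $\partial Q_i$ is zero. (For $m=3$, the two points of
$\partial Q_i$ have opposite signs.) Grouping such configurations by the least
such $i$, we see that they contribute nothing. All other configurations meet
each of the $2n$ intervals. So only chord diagrams $D$ of degree $n$ remain,
with one point in each interval. In particular $D_1$ drops out, as $n>1$.

\smallskip\noindent\emph{The evaluation.}
The two points in $B_i$ and $B_i'$ are now placed in $\R^m\times\R^m$ by
$$
\phi_i(t,t',u_i)=\big(K(t)+\lambda_i(\{t,t'\})\,\beta_i(t)\,u_i,\ K(t')\big).
$$
Let $\eta_i$ and $\zeta_i$ be the chains, regarded as currents, given by
$\phi_i$ on $B_i\times B_i'\times Q_i$ and on
$B_i\times B_i'\times\partial Q_i$. Along $\partial(B_i\times B_i')$ the map
$\phi_i$ does not depend on $u_i$, so $\zeta_i=\pm\partial\eta_i$. Up to sign,
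the contribution of $D$ is the integral of the closed form $\alpha_D$ over the
cycle $\zeta_1\times\cdots\times\zeta_n$.

If $D$ is not isomorphic to $C$, then for some $i$ no edge joins the points in
$B_i$ and $B_i'$. Then $\alpha_D$ is smooth near the chain
$\zeta_1\times\cdots\times\eta_i\times\cdots\times\zeta_n$, whose boundary is
our cycle up to sign, and the integral is zero. If $D$ is isomorphic to $C$,
the integral is, up to sign, the product of the Gauss integrals
$\int_{\zeta_i}\omega(z'-z)$. Each of these is $\pm1$, because $\eta_i$ meets
the diagonal $z=z'$ only at $(c_i,c_i',0)$ and does so transversally.

There are $(2n)!$ labelings of $C$ in $TD_n$, and they contribute equally.
Hence $\int_ZT(W)=\pm W(C)\neq0$.
\end{proof}

\begin{rem}
For $m=3$ the signs of the points of $Z$ add up to zero, so the invariant
$T(W)$ is not constant. Note also that we used only three properties of
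$\gamma$: it is smooth on each $\delc{k}$, it depends only on the set $X$, and
its $i$th coordinate vanishes near every $x$ that meets $A_i$. These are among
the properties required of the selection in \cite[\S4]{Vo}. So the proof
applies to the integrals defined there, for every choice of that selection.
\end{rem}

\end{document}
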